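# Counting functions of surface singularities: an exact formula and a geometric categorification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be the counting function of the topological Poincaré series of a normal surface singularity. For rational homology sphere links, László and Szilágyi proved that $Q$ is a single quasipolynomial on a shifted Lipman cone, gave a structure formula for it, and constructed a polynomial part. We first give an exact formula for $Q$ on the whole lattice and extend all three results to every normal surface singularity. For rational homology sphere links we then lift the formula from Euler characteristics to cohomology. Each value of $Q$ is the Euler characteristic of a variety of line bundles with a section, and the integral weight cohomology of this variety is lattice cohomology. We determine exactly where the lifted form of quasipolynomiality holds, and we deduce a vanishing theorem for lattice cohomology.

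## 1. Introduction

### 1.1. Notation

Let $\tilde X\to X$ be a good resolution of a contractible Stein representative of a normal surface singularity. Let $M$ be the link and $p_g=h^1(\mathcal O_{\tilde X})$. The exceptional curve $E=\sum_{v\in V}E_v$ has dual graph $\Gamma$, with genera $g_v$ and valencies $\delta_v$. Put $E_I=\sum_{v\in I}E_v$.

Let $L=\bigoplus\mathbb ZE_v\subset L'=\bigoplus\mathbb ZE_v^*$, where $(E_v^*,E_w)=-\delta_{vw}$. The order $\le$ and the support $|l|$ refer to the basis $E_v$. Let $\mathcal S'=\sum\mathbb Z_{\ge0}E_v^*$ be the Lipman cone. For $h\in L'/L$, let $r_h$ be the representative with coordinates in $[0,1)$. The anticanonical cycle and the Riemann–Roch function are
$$Z_K=E+\sum_v(\delta_v+2g_v-2)E_v^*,\qquad \chi(x)=-\tfrac12(x,x-Z_K).$$
The topological Poincaré series and its counting functions are
$$Z(\mathbf t)=\prod_v(1-\mathbf t^{E_v^*})^{\delta_v+2g_v-2}=\sum_{l'\in\mathcal S'}z(l')\mathbf t^{l'},\qquad Q_I(x)=\sum_{[l']=[x],\ l'|_I\not\ge x|_I}z(l'),$$
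and $Q=Q_V$. These sums are finite because all coordinates of each $E_v^*$ are positive.

The expansion of $Z$ at infinity is $\sum z(Z_K-E-l')\mathbf t^{l'}$. Let $\mathrm{Pol}_h(\mathbf t)$ be the finite sum of those of its terms for which $[l']=h$ and some coordinate of $l'$ is nonnegative.

We write $e$ for the topological Euler characteristic, and "QHS" for rational homology sphere.

### 1.2. Previous results

All results in this subsection assume that $M$ is a QHS. Put
$$\mathfrak s_h=-\mathfrak{sw}_{-h*\sigma_{can}}(M)-\frac{(Z_K-2r_h)^2+|V|}{8}.$$
Némethi [N11] proved that
$$Q(x)=\chi(x)-\chi(r_h)+\mathfrak s_h\qquad\text{for }x\in Z_K+\operatorname{int}\mathcal S',\ h=[x].\tag{1}$$
He also showed that $\mathfrak s_h$ is the normalized Euler characteristic of lattice cohomology.

László and Szilágyi [LSz] proved that $Q$ is a single quasipolynomial on $Z_K-E+\operatorname{int}\mathcal S'$ and its translates by the cycles $r_{h'}$. On that domain they proved the structure formula
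$$Q=\sum_{\text{edges }vw}Q_{\{v,w\}}-\sum_v(\delta_v-1)Q_{\{v\}},\tag{2}$$
together with a version reduced to the nodes. From it they constructed a polynomial part whose value at $\mathbf 1$ is $\mathfrak s_h$.

László, Nagy and Némethi computed all the $Q_I$ deep in the cone [LNN1]. They also proved the duality $\mathfrak s_h=Q(Z_K-r_h)$, which says that $\mathrm{Pol}_h(\mathbf 1)=\mathfrak s_h$ [LNN2].

Outside the cone, (1) fails. For splice quotients the defect is $h^1$ of a natural line bundle [N12]. László and Nagy [LN] study its topological counterpart for general graphs as a "virtual cohomology number". The identity $\mathfrak s_0=p_g$, conjectured for $\mathbb Q$-Gorenstein singularities in [NNi], is false in general [LMN].

### 1.3. An exact formula for every singularity

Let $\mathrm{Pic}^{-x}$ be the variety of line bundles on $\tilde X$ with Chern class $-x$. Let $\mathrm{Pic}^{-x}_k$ be the locus where $h^1=k$. Define
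$$\eta(x)=\sum_k k\cdot e(\mathrm{Pic}^{-x}_k)=\int_{\mathrm{Pic}^{-x}}h^1(\mathcal L)\,de,$$
$$\mathcal C=\{x\in L':\text{ for each }l\in L,\ l>0,\text{ some }v\in|l|\text{ has }(x+l-Z_K,E_v)<0\}.$$
By Lemma 1 below, $\mathcal C$ contains the domain of [LSz], and $\eta$ vanishes on $\mathcal C$.

For $J\subset V$, let $\Gamma_J$ be the graph on $J$ in which two vertices are adjacent if a path in $\Gamma$ with no interior vertex in $J$ joins them. A *tree decomposition* of $\Gamma_J$ is a finite tree $\Theta$ with nonempty subtrees $\Theta_v$, $v\in J$, such that $\Theta_v\cap\Theta_w\neq\emptyset$ for adjacent $v,w$. For a vertex or edge $\sigma$ of $\Theta$, put $I_\sigma=\{v\in J:\sigma\subset\Theta_v\}$.

**Theorem A.** *Let $X$ be any normal surface singularity. Put $\epsilon=1$ if $M$ is a QHS, and $\epsilon=0$ otherwise.*

1. *For every $x\in L'$, with $h=[x]$,*
$$Q(x)=\epsilon\,(\chi(x)-\chi(r_h))+\eta(r_h)-\eta(x).$$
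2. *For $x\in\mathcal C$, $J\subset V$ and any tree decomposition of $\Gamma_J$,*
$$Q_J(x)=\sum_\sigma(-1)^{\dim\sigma}Q_{I_\sigma}(x).$$
3. $\mathrm{Pol}_h(\mathbf 1)=\eta(r_h)$.

*In particular, if $M$ is a QHS, then for every analytic structure*
$$\mathfrak s_h=\int_{\mathrm{Pic}^{-r_h}}h^1(\mathcal L)\,de.$$

Thus the false identity $\mathfrak s_0=h^1(\mathcal O_{\tilde X})$ becomes true when $h^1$ is averaged over $\mathrm{Pic}^0$. To recover (2) and its reduced version, take $J=V$ or the set of nodes. Let $\Theta$ be the barycentric subdivision of the tree $\Gamma_J$, and let $\Theta_v$ be the star of $v$.

### 1.4. The main theorem

Now let $M$ be a QHS and fix $h$. The points of $r_h+L$ divide $L\otimes\mathbb R$ into unit cubes. For $n\in\chi(r_h)+\mathbb Z$, let $S_n$ be the union of the cubes, of any dimension, all of whose vertices satisfy $\chi\le n$. It is nonempty exactly when $n\ge m_h:=\min_{r_h+L}\chi$. Némethi's *lattice cohomology* [N08] is $\mathbb H^i=\bigoplus_nH^i(S_n;\mathbb Z)$, with $U$ acting by restriction from $S_n$ to $S_{n-1}$. Its reduced part is $\mathbb H^i_{red}=\bigoplus_{n\ge m_h}\tilde H^i(S_n;\mathbb Z)$.

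For a complex variety $Y$, let $W^{i,k}(Y)$ be the term $E_2^{i,k}$ of the Gillet–Soulé weight spectral sequence converging to $H^{i+k}_c(Y;\mathbb Z)$ [GS]. It is an integral form of Deligne's weight grading:
$$W^{i,k}(Y)\otimes\mathbb Q=\operatorname{Gr}^W_kH_c^{i+k}(Y;\mathbb Q).$$
The virtual Poincaré polynomial is $\mathsf P(Y)=\sum(-1)^{i+k}\operatorname{rank}W^{i,k}(Y)\,q^{k/2}$.

For $a\le x\le b$ of class $h$, consider the quasi-projective variety
$$\mathcal D(a,x,b)=\{(\mathcal L,[s]):\ \mathcal L\in\mathrm{Pic}^{-a},\ [s]\in\mathbb PH^0(\mathcal L|_{b-a}),\ s|_{x-a}\ne0\}.$$
It depends on the analytic structure of $X$. Write $[a,b]=\{\xi\in L\otimes\mathbb R:a\le\xi\le b\}$.

**Theorem B.** *Let $M$ be a QHS and $\mathcal D=\mathcal D(a,x,b)$. Then $W^{i,k}(\mathcal D)=0$ for odd $k$, and*
$$W^{i,2j}(\mathcal D)\cong H^i\big(S_n\cap[a,b],\,S_n\cap[x,b];\,\mathbb Z\big),\qquad n+j=p_g+\chi(b)-1.$$
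*The hyperplane class acts as $U$.*

**Corollary C.** *Let $M$ be a QHS and let $x\in L'$ have class $h$. Choose $a\le x,r_h$ and $b\ge x$ of class $h$ with $b,\,Z_K-a\in\mathcal C$. Put $\mathcal D=\mathcal D(a,x,b)$.*

1. $e(\mathcal D)=Q(x)$.
2. *If $x\in\mathcal C$, then, with $n+j=p_g+\chi(b)-1$,*
$$W^{i,2j}(\mathcal D)\cong\begin{cases}H^i(S_n;\mathbb Z)&n<\chi(x),\\ \tilde H^i(S_n;\mathbb Z)&n\ge\chi(x).\end{cases}\tag{3}$$
*Hence $\bigoplus_{i,k}W^{i,k}(\mathcal D)\cong\mathbb Z^{\chi(x)-m_h}\oplus\mathbb H^*_{red}$.*
3. *If $x\notin\mathcal C$, then formula (3) fails, already for $\mathsf P(\mathcal D)$.*
4. *Put $S_n^{\ge x}=S_n\cap\{\xi\ge x\}$. Then*
$$\Psi_x(q):=q^{-p_g}\sum_k\mathsf P(\mathrm{Pic}^{-x}_k)\,q^k=(1-q^{-1})\sum_ne(S_n^{\ge x})\,q^{\chi(x)-n}.$$
*So $\Psi_{r_h}$ is a Laurent polynomial determined by the graph, and $\Psi_{r_h}'(1)=\mathfrak s_h$.*

The quasipolynomiality theorems of [N11] and [LSz] are the Euler characteristic of formula (3). Part 3 says that $\mathcal C$ is the exact domain of this stronger statement.

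For example, take the Brieskorn singularity of type $(2,3,7)$, with $a=0$, $b=x$ deep in the cone, and $d=\chi(x)$. Here $\mathrm{Pic}^0=\mathbb A^1$, and only the trivial bundle has $h^1\ne0$. So $\mathcal D$ is the union of $\mathbb A^1\times\mathbb P^{d-1}$ and a $\mathbb P^d$ over the origin. Thus $Q(x)=d+1$, and the two irreducible components of $\mathcal D$ correspond to the two components of $S_0$.

**Corollary D.** *Let $M$ be a QHS and put $\gamma=1-\min_{l\in L,\,l>0}\chi(l)\le p_g$. For $n\ge m_h$,*
$$\tilde H^i(S_n;\mathbb Z)\neq0\quad\Longrightarrow\quad m_h+i\le n<m_h+\gamma .$$
*In particular $U^\gamma\,\mathbb H^*_{red}=0$ for every $h$. For $h=0$, the space $S_n$ is $\mathbb Z$-acyclic for all $n\ge1$.*

For $h=0$ and $n\ge1$, connectedness of $S_n$ is due to Némethi [N05]. By Zemke's identification of lattice and Heegaard Floer homology [Z], Corollary D also gives $U^\gamma HF_{red}(M;\mathbb F_2)=0$.

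**Sources of the methods.** Theorem A uses the Euler characteristic method of Campillo, Delgado and Gusein-Zade [CDG] and the Abel maps of Nagy and Némethi [NN1]. For trees, the link between $z(l')$ and spaces of Cartier divisors is known; see [N22]. Theorem B has a local precursor for curves in [GN], and attaching Thom spaces to lattice cubes is in the spirit of [DSS]. The main new ingredients are the vector bundles of §4 and the Mayer–Vietoris property of §5.

## 2. The set $\mathcal C$

For $l\gg0$, the exponential sequence shows that $\mathrm{Pic}(\tilde X)\to\mathrm{Pic}(l)$ is bijective. This gives $\mathrm{Pic}^{-x}$ its algebraic structure. It is a torsor under $H^1(\mathcal O_{\tilde X})/H^1(\tilde X;\mathbb Z)$, which has the homotopy type of a real torus of dimension $b_1(M)$. Hence $e(\mathrm{Pic}^{-x})=\epsilon$.

For $\mathcal L\in\mathrm{Pic}^{-x}$ and $l\ge0$, Riemann–Roch gives $\chi(\mathcal L|_l)=\chi(x+l)-\chi(x)$. Therefore
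$$\dim\frac{H^0(\mathcal L)}{H^0(\mathcal L(-l))}=\chi(x+l)-\chi(x)+h^1(\mathcal L)-h^1(\mathcal L(-l)).\tag{4}$$

**Lemma 1.** *(i) $x\in\mathcal C$ if and only if $H^1(\mathcal L)=0$ for all $\mathcal L\in\mathrm{Pic}^{-x}$.*

*(ii) For all $h$ and all $s\in\mathcal S'\setminus\{0\}$, the set $\mathcal C$ contains $Z_K-E+s+r_h$ and $Z_K-r_h$.*

*Proof.* (i) We use Laufer's computation sequence argument. Let $x\in\mathcal C$ and $l>0$, and choose $v$ as in the definition of $\mathcal C$. The kernel of $\mathcal L|_l\to\mathcal L|_{l-E_v}$ is a line bundle on $E_v$ of degree
$$2g_v-2-(x+l-Z_K,E_v)>2g_v-2.$$
By induction $H^1(\mathcal L|_l)=0$ for all $l$. The theorem on formal functions gives $H^1(\mathcal L)=0$.

If $x\notin\mathcal C$, choose $l>0$ such that $d_v:=(x+l-Z_K,E_v)\ge0$ for all $v\in|l|$. After shrinking $X$, let $D_v$ be a disc transversal to $E_v$ at a general point, and put $D=\sum_{v\in V}d_vD_v$. Then $\mathcal L=\omega_{\tilde X}(l-D)$ lies in $\mathrm{Pic}^{-x}$. The space $H^1(\mathcal L)$ surjects onto $H^1(\mathcal L|_l)=H^0(\mathcal O_l(D))^*\ne0$.

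(ii) Let $l>0$. Write $l-E+r_h=l_+-l_-$, where $l_\pm\ge0$, $|l_+|\subset|l|$ and $|l_-|=V\setminus|l|$. We need $v\in|l|$ with $(s+l_+-l_-,E_v)<0$.

- If $l_+\ne0$, negative definiteness gives $v\in|l_+|$ with $(l_+,E_v)<0$.
- If $l_+=0$ and $l_-\ne0$, take $v\in|l|$ adjacent to $|l_-|$.
- If both vanish, then $|l|=V$, and we take $v$ with $(s,E_v)<0$.

For $Z_K-r_h$, the positive part of $l-r_h$ has support exactly $|l|$, so the argument of the first case applies. ∎

If $x+l\in\mathcal C$, then $h^1(\mathcal L)=h^1(\mathcal L|_l)$ on $\mathrm{Pic}^{-x}$. So $h^1$ is upper semicontinuous. By (4), all functions integrated below are constructible.

## 3. Proof of Theorem A

For a line bundle $\mathcal L$, put
$$\mathfrak p(\mathcal L)=\sum_{I\subset V}(-1)^{|I|+1}\dim H^0(\mathcal L)/H^0(\mathcal L(-E_I)).$$
Call a section *regular* if it vanishes identically on no $E_v$. Let $A'\subset H^0(\mathcal L(-E))$ be any subspace of finite codimension. By inclusion–exclusion, the regular sections form a subset of $\mathbb P(H^0(\mathcal L)/A')$ with Euler characteristic $\mathfrak p(\mathcal L)$.

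**Lemma 2.** *For $l'=\sum a_vE_v^*\in\mathcal S'$, we have $\int_{\mathrm{Pic}^{-l'}}\mathfrak p\,de=z(l')$.*

*Proof.* For $l\ge E$, let $\mathrm{Div}(l)$ be the variety of effective Cartier divisors on the curve $l$ with Chern class $-l'$. The empty divisor is allowed.

Take $l\gg0$ with $l'+l\in\mathcal C$. Then $H^0(\mathcal L|_l)=H^0(\mathcal L)/H^0(\mathcal L(-l))$ for all $\mathcal L\in\mathrm{Pic}^{-l'}$. The regular part of $\mathbb PH^0(\mathcal L|_l)$ maps onto the fibre over $\mathcal L$ of the Abel map $\mathrm{Div}(l)\to\mathrm{Pic}^{-l'}$. The fibres of this surjection are the affine space $H^0(\mathcal O_l)^\times/\mathbb C^\times$. Hence $\int\mathfrak p\,de=e(\mathrm{Div}(l))$.

For any $l\ge E$, the ideal $\mathcal I=\ker(\mathcal O_{l+E_v}\to\mathcal O_l)$ has square zero. Lifting local equations shows that the fibre of $\mathrm{Div}(l+E_v)\to\mathrm{Div}(l)$ over $D$ is a torsor under $H^0(\mathcal I\otimes\mathcal O_D)$. Hence $e(\mathrm{Div}(l))=e(\mathrm{Div}(E))$.

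Finally consider $\mathrm{Div}(E)\to\prod_v\operatorname{Sym}^{a_v}E_v$. A nonzero effective Cartier divisor at a double point of $E$ is determined by two positive orders of vanishing and by the ratio, in $\mathbb C^\times$, of the two leading coefficients. So the fibre over a tuple of divisors avoiding the double points is a point, and every other fibre is empty or a torus of positive dimension. With $E_v^\circ=E_v\setminus\operatorname{Sing}E$, we get
$$e(\mathrm{Div}(E))=\prod_ve(\operatorname{Sym}^{a_v}E_v^\circ).$$
This equals $z(l')$ by Macdonald's formula $\sum_k e(\operatorname{Sym}^kY)t^k=(1-t)^{-e(Y)}$. ∎

Fix $x$ of class $h$. For $\mathcal L\in\mathrm{Pic}^{-x}$, let $A=\bigcup_lH^0(\mathcal L(l))$. Let $A_I\subset A$ consist of the sections with no pole along $E_v$ for $v\in I$.

For $0\ne s\in A$, put $\nu(s)=x+\sum_v\operatorname{ord}_{E_v}(s)E_v$. The non-exceptional part of the divisor of $s$ is effective, so $\nu(s)\in\mathcal S'$. In particular $\nu(s)\ge r_h$, and $A=H^0(\mathcal L(x-r_h))$.

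Let $A'=H^0(\mathcal L(-l))$ with $l\gg0$. The set $\mathbb P(A/A')\setminus\mathbb P(A_I/A')$ has Euler characteristic $\dim A/A_I$. The function $\nu$ is well defined on it. Its values lie among the finitely many $l'\in\mathcal S'$ of class $h$ with $l'|_I\not\ge x|_I$. The level set $\nu=l'$ has Euler characteristic $\mathfrak p(\mathcal L(x-l'))$. Summing over $l'$ and using Lemma 2 gives
$$Q_I(x)=\int_{\mathrm{Pic}^{-x}}\dim(A/A_I)\,de.\tag{5}$$

**Part 1.** Choose $a\le x,r_h$ of class $h$. Apply (4) to $\mathcal L(x-a)$, once with $l=x-a$ and once with $l=r_h-a$. Subtracting gives
$$\dim A/A_V=\chi(x)-\chi(r_h)+h^1(\mathcal L(x-r_h))-h^1(\mathcal L).$$
Now integrate. If $M$ is a QHS, comparison with (1) gives $\eta(r_h)=\mathfrak s_h$.

**Part 2.** For $x\in\mathcal C$ we have $H^1(\mathcal L)=0$. Hence
$$A_I/A_V=H^0(\mathcal L(l)|_l),\qquad l=kE_{V\setminus I},\ k\gg0.\tag{6}$$
This is a direct sum over the connected components $C$ of $\Gamma\setminus I$. By (5),
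$$Q(x)-Q_I(x)=\sum_C\phi(C),\qquad\text{where }\phi(C)=Q(x)-Q_{V\setminus C}(x).$$
Since $e(\Theta)=1$, it suffices to show that each $\phi(C)$ occurs with the same coefficient in $Q-Q_J$ and in $\sum_\sigma(-1)^{\dim\sigma}(Q-Q_{I_\sigma})$.

Let $C\subset V$ be nonempty and connected, and let $\partial C$ be the set of its neighbours outside $C$. Then $C$ is a component of $\Gamma\setminus I$ exactly when $\partial C\subset I$ and $C\cap I=\emptyset$. If $\partial C\not\subset J$, both coefficients vanish. Otherwise the second coefficient is $e(\Theta')-e(\Theta'\cap\Theta'')$, where
$$\Theta'=\bigcap_{u\in\partial C}\Theta_u,\qquad\Theta''=\bigcup_{v\in C\cap J}\Theta_v.$$
Recall Helly's property: pairwise intersecting subtrees of a tree meet in a nonempty subtree.

If $C\cap J=\emptyset$, then $\partial C$ is a clique of $\Gamma_J$. So $\Theta'$ is a nonempty subtree, and both coefficients equal $1$.

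If $C\cap J\ne\emptyset$, then $C\cap J$ is connected in $\Gamma_J$ and is adjacent there to each $u\in\partial C$. So $\Theta''$ is a subtree meeting each $\Theta_u$. Thus $\Theta'$ and $\Theta'\cap\Theta''$ are both empty or both nonempty subtrees, and both coefficients vanish.

**Part 3.** For $l'$ of class $h$, we have $l'_v\ge0$ if and only if $(Z_K-E-l')_v<(Z_K-r_h)_v$. So $\mathrm{Pol}_h(\mathbf 1)=Q(x)$ for $x=Z_K-r_h\in\mathcal C$. By (6) with $I=\emptyset$ and Serre duality on $l$,
$$\dim A/A_V=h^1(\omega_{\tilde X}\otimes\mathcal L^{-1}).$$
The map $\mathcal L\mapsto\omega_{\tilde X}\otimes\mathcal L^{-1}$ is an isomorphism $\mathrm{Pic}^{-x}\to\mathrm{Pic}^{-r_h}$. So (5) gives $Q(x)=\eta(r_h)$. ∎

## 4. Vector bundles whose rank is $\chi$

From now on $M$ is a QHS. Fix $a\le b$ of class $h$. In §§4–6, all lattice points have class $h$ and lie in $[a,b]$. A *box* is a set $[x,y]$ with $x\le y$ lattice points, and a *cube* is a box with $y-x\le E$.

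Fix $l_\infty\gg0$ with $l_\infty\ge b-a$. Cover the projective curve $l_\infty$ by two affine open sets $\Omega_1,\Omega_2$, with intersection $\Omega_{12}$. For $0<l\le l_\infty$, let $\mathcal N_l$ be the nilradical of $\mathcal O_l$. Since $l_{red}$ is a forest of projective lines,
$$H^1(\mathcal N_l)=H^1(\mathcal O_l).\tag{7}$$
Choose a subspace $P\subset\mathcal N_{l_\infty}(\Omega_{12})$ mapping isomorphically onto $H^1(\mathcal O_{l_\infty})=\mathbb C^{p_g}$.

For a coherent sheaf $\mathcal G$ on $l_\infty$ and $p\in P$, let $\mathcal G_p$ be its twist by the line bundle with transition function $\exp p$. Its cohomology is computed by
$$d_p:\mathcal G(\Omega_1)\oplus\mathcal G(\Omega_2)\to\mathcal G(\Omega_{12}),\qquad d_p(s_1,s_2)=s_1-\exp(p)s_2.$$
Twisting does not change $\mathcal O_{E_v}$-modules. Fix $\mathcal L\in\mathrm{Pic}^{-a}$. Then $p\mapsto\mathcal L_p$ identifies $P$ with $\mathrm{Pic}^{-a}$.

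For $x\le y$, put $\mathcal G^{x,y}=\mathcal L(a-x)/\mathcal L(a-y)$. Let $D$ be an effective Cartier divisor on $l_\infty$ of large degree on every component, and put $\mathcal F=\mathcal G^{a,b}(D)\supset\mathcal G^{a,b}$. The sheaf $\mathcal F$ is filtered by line bundles of large degree on the curves $E_v$, so $H^1(\mathcal F_p)=0$ for all $p$. Put $\mathcal F^x=\mathcal F/\mathcal G^{x,b}$. These quotients also satisfy $H^1(\mathcal F^x_p)=0$.

By cohomology and base change, the spaces $H^0(\mathcal F^x_p)$ form a vector bundle $F_x$ over $P$. By Riemann–Roch,
$$\operatorname{rank}F_x=\chi(x)+c$$
for a constant $c$. For $x\le y$, the quotient maps give bundle maps $F_y\to F_x$, compatible with composition. They fit into exact sequences
$$0\to H^0(\mathcal G_p^{x,y})\to(F_y)_p\to(F_x)_p\to H^1(\mathcal G_p^{x,y})\to0.\tag{8}$$

We identify bundles with their total spaces. Let $K_{x,y}\subset F_y$ be the reduced preimage of the zero section of $F_x$. Its points are the pairs $(p,s)$ with $s\in H^0(\mathcal G^{x,y}_p)$. The variety structure in Theorem B is given by
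$$\mathcal D(a,x,b)=\mathbb PK_{a,b}\setminus\mathbb PK_{x,b}\subset\mathbb PF_b.$$

For a cube $\square$, let $m(\square)$ be the minimum of $\chi$ on its vertices.

**Lemma 3.** *Let $\square=[x,y]$ be a cube. The map $F_y\to F_x$ has constant rank $m(\square)+c$. The space $S_n\cap\square$ is contractible if $n\ge m(\square)$, and empty otherwise.*

*Proof.* Write $y=x+E_I$ and induct on $|I|$. The case $I=\emptyset$ is clear.

For a lattice point $u$, the sheaf $\mathcal G^{u,u+E_v}$ is $\mathcal O_{\mathbb P^1}(\Delta-1)$, where
$$\Delta=\chi(u+E_v)-\chi(u)=1-(u,E_v).$$
By (8), $F_{u+E_v}\to F_u$ is surjective if $\Delta\ge0$ and injective if $\Delta\le0$.

Since $\Gamma$ is a tree, some $v\in I$ has at most one neighbour in $I$. As $u$ runs over the vertices of $\square_-=[x,y-E_v]$, the integer $\Delta$ takes at most two values, and they are consecutive. So either $\Delta\ge0$ throughout, or $\Delta\le0$ throughout.

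In the first case, $m(\square)=m(\square_-)$ and $F_y\to F_{y-E_v}$ is surjective. Moreover, $S_n\cap\square$ deformation retracts onto $S_n\cap\square_-$ in the direction $-E_v$. Both claims follow from those for $\square_-$. In the second case, argue in the same way with the opposite face and the injection $F_{x+E_v}\to F_x$. ∎

## 5. A Mayer–Vietoris property

### 5.1. Facts about motives

We work in Voevodsky's category of geometric motives over $\mathbb C$ with integer coefficients [V]. Every bounded complex of smooth varieties, whose differentials are integer combinations of morphisms, defines an object. For $K$ closed in a smooth variety $Y$, let $\mathsf M_K(Y)$ be the complex $[Y\setminus K\to Y]$, with $Y$ in degree $0$. We use three published facts.

**(M1)** A torsor under a vector bundle over a smooth variety induces an isomorphism of motives. If $K$ is smooth of pure codimension $r$, there is a purity isomorphism $\mathsf M_K(Y)\cong\mathsf M(K)(r)[2r]$. It is natural for morphisms transversal to $K$. Under it, the map $\mathsf M(K)\to\mathsf M_K(Y)$ is cap product with the Euler class of the normal bundle. See [V, §3.5] and [D].

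**(M2)** For each $k$ there is a unique homological functor $\mathsf W_k$ which equals integral singular homology $H_k$ on Chow motives and vanishes on their nonzero shifts [B], [KS, §2]. Put $\mathsf W^i_k(T)=\mathsf W_k(T[i])$. By uniqueness, $\mathsf W^i_k(T(1)[2])=\mathsf W^i_{k-2}(T)$, and $\mathsf W_k^i$ vanishes on effective motives when $k<0$.

**(M3)** If $Y$ is smooth of pure dimension $d$, then
$$\mathsf W^i_k(\mathsf M_K(Y))=W^{i,2d-k}(K).$$
This combines the duality $\mathsf M_K(Y)=\mathsf M^c(K)^\vee(d)[2d]$ of [V, 4.1.5 and 4.3.7] with the identification of the weight complex of $\mathsf M^c(K)$ with that of Gillet and Soulé [B, 6.6.2], [KS, §3].

The first Chern class of a line bundle on $Y$ acts on these groups through the cap product $\mathsf M_K(Y)\to\mathsf M_K(Y)(1)[2]$. This is the action meant in Theorem B.

### 5.2. A functor on boxes

Fix a large integer $N$. For a variety $Y$ with a $\mathbb G_m$-action, put
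$$Y^N=\big(Y\times(\mathbb A^{N+1}\setminus0)\big)/\mathbb G_m.$$
This is a Zariski locally trivial bundle over $\mathbb P^N$ with fibre $Y$. Let $\mathbb G_m$ scale the fibres of the bundles $F_y$, and define
$$T[x,y]=\mathsf M_{K_{x,y}^N}(F_y^N).$$
If $[x',y']\subset[x,y]$, then $F_y\to F_{y'}$ maps $F_y\setminus K_{x,y}$ into $F_{y'}\setminus K_{x',y'}$. So $T$ is a contravariant functor from boxes to complexes of smooth varieties.

**Proposition 4.** *Suppose $y_v-x_v\ge2$, and put $x'=x+E_v$ and $y'=y-E_v$. Then the square*
$$\begin{array}{ccc}T[x,y]&\to&T[x',y]\\ \downarrow&&\downarrow\\ T[x,y']&\to&T[x',y']\end{array}$$
*induces an isomorphism of motives between the cones of its rows.*

*Proof.* Let $f:F_y\to F_{y'}$ be the bundle map. Put
$$Y'=F_{y'}\setminus K_{x',y'},\qquad K'=K_{x,y'}\cap Y',\qquad Y=f^{-1}(Y'),\qquad K=f^{-1}(K').$$
Up to a shift, the map between the cones is
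$$\mathsf M_{K^N}(Y^N)\to\mathsf M_{(K')^N}((Y')^N).\tag{9}$$
As in Lemma 3, $f$ is surjective or injective. If it is surjective, it is a torsor under a vector bundle, and (9) is an isomorphism by (M1).

Suppose $f$ is injective. By (8), the subbundle $F_y\subset F_{y'}$ is the zero locus of the connecting map
$$\beta:F_{y'}\to B:=H^1(\mathcal G^{y',y}),$$
which is linear and surjective on each fibre. The points of $K'$ are the pairs $(p,s)$, with $s\in H^0(\mathcal G_p^{x,y'})$, whose restriction $\bar s\in H^0(E_v,\mathcal G^{x,x'})$ is nonzero.

*Step 1: a group action on $K'$.* Put $l=y-x$ and $\mathcal I=\ker(\mathcal O_l\to\mathcal O_{l-E_v})$, a line bundle on $E_v$. Since $l_v\ge2$, we have $\mathcal I\subset\mathcal N_l$. Also $\mathcal I\mathcal N_l=0$ and $\mathcal G^{y',y}=\mathcal I\otimes\mathcal G^{x,x'}$.

Choose a subspace $G\subset\mathcal I(\Omega_{12})$ mapping isomorphically onto $H^1(\mathcal I)$. The map $P\to H^1(\mathcal O_l)$ is surjective. So by (7) there are linear maps $\lambda:G\to P$ and $\tau_i:G\to\mathcal N_l(\Omega_i)$ with
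$$g=\lambda(g)+\tau_2(g)-\tau_1(g)\quad\text{in }\mathcal N_l(\Omega_{12}).$$
For $\kappa=(p;s_1,s_2)\in K'$, define
$$g\cdot\kappa=\big(p+\lambda(g);\ \exp(\tau_1(g))s_1,\ \exp(\tau_2(g))s_2\big).$$
Lift $s_i$ to $\tilde s_i\in\mathcal G^{x,y}(\Omega_i)$. Then $d_p(\tilde s_1,\tilde s_2)$ lies in $\mathcal G^{y',y}(\Omega_{12})$ and represents $\beta(\kappa)$. Since $\mathcal N_l$ annihilates $\mathcal G^{y',y}$,
$$\begin{aligned}d_{p+\lambda(g)}\big(\exp(\tau_1(g))\tilde s_1,\exp(\tau_2(g))\tilde s_2\big)&=\exp(\tau_1(g))\big(\tilde s_1-\exp(p)(1+g)\tilde s_2\big)\\&=d_p(\tilde s_1,\tilde s_2)-g\bar s.\end{aligned}$$
The right side lies in $\mathcal G^{y',y}(\Omega_{12})$, so $g\cdot\kappa\in K'$.

We have obtained an algebraic action of the vector group $G$ on $K'$. It commutes with $\mathbb G_m$, it preserves $\bar s$, and it satisfies
$$\beta(g\cdot\kappa)=\beta(\kappa)-[g\bar s].\tag{10}$$
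Since $\bar s\ne0$, multiplication $\bar s:\mathcal I\to\mathcal G^{y',y}$ has cokernel of finite support. Hence the linear map $G\to B$, $g\mapsto[g\bar s]$, is surjective.

*Step 2: stratification.* Filter $K'$ by its iterated singular loci, $K'=K'_0\supset K'_1\supset\cdots$. Let $\Sigma$ be a connected component of a smooth stratum $K'_i\setminus K'_{i+1}$. It is invariant under the connected group $G\times\mathbb G_m$.

By (10), $\beta|_\Sigma$ is a submersion. So $Y$ is transversal to $\Sigma$. Put $\Sigma_0=\Sigma\cap Y$. Again by (10), the action map $G\times\Sigma_0\to\Sigma$ is identified with the projection
$$\{(g,\kappa)\in G\times\Sigma:[g\bar s]=-\beta(\kappa)\}\to\Sigma.$$
This is a $\mathbb G_m$-equivariant torsor under a vector bundle. By (M1), the composite
$$\mathsf M(\Sigma_0^N)\to\mathsf M(G\times\Sigma_0^N)\to\mathsf M(\Sigma^N)$$
is an isomorphism. It is the map induced by the inclusion $\Sigma_0\subset\Sigma$.

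The open sets $Y'\setminus K'_i$ and their preimages in $Y$ filter the two sides of (9). By naturality of purity, the map on each graded piece is a direct sum of twists of the maps $\mathsf M(\Sigma_0^N)\to\mathsf M(\Sigma^N)$. Hence (9) is an isomorphism. ∎

## 6. Proof of Theorem B

**Step 1: reduction to cubes.** For a box $R$, consider the double complex whose $r$-th column is
$$\bigoplus_{\square_0\subsetneq\dots\subsetneq\square_r\subset R}T(\square_0).$$
The sum runs over chains of cubes. The horizontal differential is the usual alternating sum, in which omitting the smallest cube uses the restriction $T(\square_1)\to T(\square_0)$. Let $\check T(R)$ be the total complex. Restriction gives a map of complexes $T(R)\to\check T(R)$, natural in $R$. We claim it is an isomorphism of motives.

If $R$ is a cube, it is the largest element of the indexing poset. Appending $R$ to chains then gives the standard contracting homotopy of the augmented complex.

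Otherwise $R=[x,y]$ has $y_v-x_v\ge2$ for some $v$. In the notation of Proposition 4, every cube of $R$ lies in $[x,y']$ or in $[x',y]$. So the termwise split surjections
$$\check T[x,y]\to\check T[x',y],\qquad\check T[x,y']\to\check T[x',y']$$
have the same kernel. Thus $\check T$ also satisfies the conclusion of Proposition 4. The claim follows by induction on the size of $R$.

**Step 2: the value on a cube.** Fix $n$ and put $k=n+c\in\mathbb Z$. We may assume $N>k$. For a cube $\square=[x,y]$, Lemma 3 shows that $K_{x,y}$ is a subbundle of $F_y$ of codimension $\rho=m(\square)+c$. Since $P$ is an affine space, (M1) gives
$$T(\square)\cong\mathsf M(\mathbb P^N)(\rho)[2\rho].$$
So $\mathsf W^i_*(T(\square))=0$ for $i\ne0$, and $\mathsf W^0_{odd}(T(\square))=0$. The group $\mathsf W^0_{2k}(T(\square))$ is $\mathbb Z$ if $m(\square)\le n$, and $0$ otherwise.

The zero vector over $0\in P$ gives a map $\mathsf M(\mathbb P^N)\to T(\square)$, natural in $\square$. By (M1), it is cap product with $c_1(\mathcal O(1))^\rho$. So the image $\theta_k(\square)$ of the class $[\mathbb P^k]$ generates $\mathsf W^0_{2k}(T(\square))$. These generators are compatible with restriction to faces, and $c_1(\mathcal O(1))$ sends $\theta_k$ to $\theta_{k-1}$.

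**Step 3: assembling the cubes.** Let $\Pi_n(R)$ be the order complex of the poset of cubes $\square\subset R$ with $m(\square)\le n$. This poset is closed upwards, so a chain belongs to it exactly when $m(\square_0)\le n$.

Now let $x$ be as in Theorem B, and let $\Phi$ be the fibre of $T[a,b]\to T[x,b]$. By Step 1, $\Phi$ is the kernel of $\check T[a,b]\to\check T[x,b]$. Filter this kernel by columns and apply $\mathsf W^*_{2k}$. By Step 2, the resulting spectral sequence has a single nonzero row, namely the simplicial cochain complex of the pair $(\Pi_n[a,b],\Pi_n[x,b])$. Therefore
$$\mathsf W^i_{2k}(\Phi)=H^i(\Pi_n[a,b],\Pi_n[x,b];\mathbb Z),\qquad\mathsf W^i_{odd}(\Phi)=0.\tag{11}$$
All the varieties map compatibly to $\mathbb P^N$, so $c_1(\mathcal O(1))$ acts on the spectral sequence. By Step 2, it acts by restricting cochains from $\Pi_n$ to $\Pi_{n-1}$.

The poset of cubes contained in $S_n\cap R$ is a subposet of the poset defining $\Pi_n(R)$. Its elements below a given $\square$ form the face poset of $S_n\cap\square$, which is contractible by Lemma 3. By Quillen's fibre lemma [Q, Proposition 1.6], the inclusion is a homotopy equivalence $S_n\cap R\to\Pi_n(R)$. It is natural in $n$ and $R$. So the first group in (11) is $H^i(S_n\cap[a,b],S_n\cap[x,b];\mathbb Z)$.

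**Step 4: passing to $\mathcal D$.** The motive $\Phi$ is given by the complex
$$[(F_b\setminus K_{a,b})^N\to(F_b\setminus K_{x,b})^N].$$
Put $Y=\mathbb PF_b\setminus\mathbb PK_{x,b}$. This is smooth of dimension $d=p_g+\chi(b)+c-1$, and $\mathcal D$ is closed in it. The two terms of the complex are the complements of the zero sections in vector bundles of rank $N+1$ over $Y\setminus\mathcal D$ and over $Y$.

By (M1) and (M2), the projection $\Phi\to\mathsf M_{\mathcal D}(Y)$ is therefore an isomorphism on $\mathsf W^*_s$ for $s\le2N$. The line bundles $\mathcal O(1)$ on $\mathbb P^N$ and on $Y$ have isomorphic pullbacks. Finally, (M3) gives
$$\mathsf W^i_{2k}(\mathsf M_{\mathcal D}(Y))=W^{i,2(d-k)}(\mathcal D),\qquad d-k=p_g+\chi(b)-1-n.$$
In the same way, (11) gives the vanishing in odd weights. Since $N$ is arbitrary, the theorem follows. ∎

## 7. Proofs of the corollaries

The following retraction argument is standard in lattice cohomology [N08].

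**Lemma 5.** *Let $a\le b$ have class $h$.*

*(i) If $b\in\mathcal C$, then $S_n\cap[a,b]\hookrightarrow S_n\cap[a,y]$ is a homotopy equivalence for all lattice points $y\ge b$.*

*(ii) If $Z_K-a\in\mathcal C$, the same holds for $S_n\cap[a,b]\hookrightarrow S_n\cap[y,b]$ with $y\le a$.*

*If both conditions hold, then $S_n\cap[a,b]\hookrightarrow S_n$ is a homotopy equivalence.*

*Proof.* For $y>b$, choose $v\in|y-b|$ with $(y-Z_K,E_v)<0$. Every lattice point $u\le y$ with $u_v=y_v$ satisfies
$$\chi(u)-\chi(u-E_v)=-1-(u-Z_K,E_v)\ge-1-(y-Z_K,E_v)\ge0.$$
So $S_n\cap[a,y]$ deformation retracts onto $S_n\cap[a,y-E_v]$, and (i) follows by induction. The map $u\mapsto Z_K-u$ preserves $\chi$, so (ii) follows from (i) for the class $[Z_K]-h$. The last claim holds because $S_n$ is compact. ∎

### Proof of Corollary C

Suitable $a$ and $b$ exist by Lemma 1(ii).

*Part 1.* Since $b\in\mathcal C$, every section of $\mathcal L|_{b-a}$ lifts to $\tilde X$. So the fibre of $\mathcal D$ over $\mathcal L\in\mathrm{Pic}^{-a}$ has Euler characteristic $\dim H^0(\mathcal L)/H^0(\mathcal L(a-x))$. Since $a\le r_h$, formula (5) gives $e(\mathcal D)=Q(x)$.

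*Part 2.* By Lemma 5, $S_n\cap[a,b]\simeq S_n$. If $x\in\mathcal C$, then also $S_n\cap[x,b]\simeq S_n\cap\{x\}$. Now apply Theorem B.

*Part 4.* Put $d=\chi(b)-\chi(x)$. Over the reduced stratum $\mathrm{Pic}^{-x}_k$, the variety $\mathcal D(x,b,b)$ is the projectivization of a vector bundle of rank $d+k$. Hence
$$(q-1)\,\mathsf P(\mathcal D(x,b,b))=\sum_k\mathsf P(\mathrm{Pic}^{-x}_k)\,q^{d+k}-q^{p_g}.$$
By Theorem B and Lemma 5(i), the left side also equals
$$q^{p_g+\chi(b)}(1-q^{-1})\sum_ne(S_n^{\ge x})q^{-n}-q^{p_g}.$$
This proves the formula for $\Psi_x$. Moreover,
$$\Psi_x-1=q^{-p_g}\sum_{k\ge1}\mathsf P(\mathrm{Pic}^{-x}_k)(q^k-1).\tag{12}$$
So $\Psi_x'(1)=\eta(x)$, which equals $\mathfrak s_h$ for $x=r_h$.

*Part 3.* Suppose formula (3) gives the correct value of $\mathsf P(\mathcal D)$. Then Theorem B gives $e(S_n^{\ge x})=e(S_n\cap\{x\})$ for all $n$. By part 4, $\Psi_x=1$. The virtual Poincaré polynomial of a nonempty variety has positive leading coefficient. So (12) forces $\mathrm{Pic}_k^{-x}=\emptyset$ for all $k\ge1$. By Lemma 1(i), $x\in\mathcal C$. ∎

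### Proof of Corollary D

We use three properties of the groups $W^{i,k}$, which follow from [GS, Theorem 2].

- For fixed $k$, there is a long exact sequence for a closed subvariety and its complement.
- $W^{i,k}(Y\times\mathbb A^r)=W^{i,k-2r}(Y)$.
- $W^{i,k}(Y)=0$ unless $0\le k\le2(\dim Y-i)$.

Fix $n\ge m_h$. Choose $a\le b$ with $b,\,Z_K-a\in\mathcal C$ and $\chi(b)>n$. Put $\mathcal D=\mathcal D(a,b,b)$, $\rho=\chi(b)-m_h$ and $j=p_g+\chi(b)-1-n$. By Theorem B and Lemma 5,
$$H^i(S_n;\mathbb Z)=W^{i,2j}(\mathcal D).$$

*Lower bound.* The top compactly supported cohomology of $\mathcal D$ shows that $W^{0,2\dim\mathcal D}(\mathcal D)\neq0$. Since $S_{n'}$ is empty for $n'<m_h$, Theorem B gives $\dim\mathcal D\le p_g+\rho-1$. If $H^i(S_n;\mathbb Z)\ne0$, then $j\le\dim\mathcal D-i$. This implies $n\ge m_h+i$.

*Upper bound.* By Lemma 5, some lattice point $u\in[a,b]$ has $\chi(u)=m_h$. So for every $p\in P$,
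$$h^0(\mathcal G_p^{a,b})\ge h^0(\mathcal G_p^{u,b})\ge\chi(b)-\chi(u)=\rho.$$
Stratify $P$ by the value $r$ of $h^0(\mathcal G_p^{a,b})$. Over each stratum, $\mathbb PF_b\setminus\mathcal D$ is a vector bundle of rank $r\ge\rho$ over $\mathbb P(F_b/K_{a,b})$. Hence $W^{*,k}(\mathbb PF_b\setminus\mathcal D)=0$ for $k<2\rho$.

If $n\ge m_h+p_g$, then $j<\rho$, so $W^{i,2j}(\mathcal D)=W^{i,2j}(\mathbb PF_b)$. Since $\mathbb PF_b$ is a projective bundle over an affine space, this group vanishes for $i>0$ and has rank at most one for $i=0$. Thus $S_n$ is acyclic.

The space $S_n$ depends only on the graph, so we may use any analytic structure with that graph. Nagy and Némethi [NN2, Theorem A] proved that the generic one has $p_g=\gamma$. This gives the upper bound.

For $h=0$ we have $m_0\le\min_{l>0}\chi(l)$. Hence $m_0+\gamma\le1$, which gives the last assertion. ∎

## References

[B] M. Bondarko, *Differential graded motives: weight complex, weight filtrations and spectral sequences for realizations; Voevodsky versus Hanamura*, J. Inst. Math. Jussieu 8 (2009).

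[CDG] A. Campillo, F. Delgado, S. M. Gusein-Zade, *Poincaré series of a rational surface singularity*, Invent. Math. 155 (2004).

[D] F. Déglise, *Around the Gysin triangle I*, arXiv:0804.2415.

[DSS] I. Dai, H. Sasahira, M. Stoffregen, *Lattice homology and Seiberg–Witten Floer spectra*, arXiv:2309.01253.

[GN] E. Gorsky, A. Némethi, *Lattice and Heegaard Floer homologies of algebraic links*, arXiv:1301.7636.

[GS] H. Gillet, C. Soulé, *Descent, motives and K-theory*, J. reine angew. Math. 478 (1996).

[KS] S. Kelly, S. Saito, *Weight homology of motives*, arXiv:1411.5831.

[LMN] I. Luengo-Velasco, A. Melle-Hernández, A. Némethi, *Links and analytic invariants of superisolated singularities*, J. Algebraic Geom. 14 (2005).

[LN] T. László, J. Nagy, *Brill–Noether problem on splice quotient singularities and duality of topological Poincaré series*, arXiv:2107.02206.

[LNN1] T. László, J. Nagy, A. Némethi, *Surgery formulae for the Seiberg–Witten invariant of plumbed 3-manifolds*, arXiv:1702.06692.

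[LNN2] T. László, J. Nagy, A. Némethi, *Combinatorial duality for Poincaré series, polytopes and invariants of plumbed 3-manifolds*, arXiv:1805.03457.

[LSz] T. László, Zs. Szilágyi, *On Poincaré series associated with links of normal surface singularities*, arXiv:1503.09012.

[N05] A. Némethi, *On the Ozsváth–Szabó invariant of negative definite plumbed 3-manifolds*, Geom. Topol. 9 (2005).

[N08] A. Némethi, *Lattice cohomology of normal surface singularities*, Publ. RIMS 44 (2008).

[N11] A. Némethi, *The Seiberg–Witten invariants of negative definite plumbed 3-manifolds*, J. Eur. Math. Soc. 13 (2011).

[N12] A. Némethi, *The cohomology of line bundles of splice-quotient singularities*, Adv. Math. 229 (2012).

[N22] A. Némethi, *Normal Surface Singularities*, Springer, 2022.

[NN1] J. Nagy, A. Némethi, *The Abel map for surface singularities I. Generalities and examples*, Math. Ann. 375 (2019).

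[NN2] J. Nagy, A. Némethi, *The Abel map for surface singularities II. Generic analytic structure*, arXiv:1809.03744.

[NNi] A. Némethi, L. I. Nicolaescu, *Seiberg–Witten invariants and surface singularities*, Geom. Topol. 6 (2002).

[Q] D. Quillen, *Homotopy properties of the poset of nontrivial p-subgroups of a group*, Adv. Math. 28 (1978).

[V] V. Voevodsky, *Triangulated categories of motives over a field*, in Ann. of Math. Stud. 143, Princeton, 2000.

[Z] I. Zemke, *The equivalence of lattice and Heegaard Floer homology*, arXiv:2111.14962.
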